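\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\col}{\mathrm{col}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On powers of rational functions of commuting contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\varphi$ be a rational function of $d$ variables that is bounded by $1$ on the polydisc. We show that $\sup_n\|\varphi(T)^n\|\le C$ for every $d$-tuple $T$ of commuting strict contractions on a Hilbert space, where $C$ depends only on $d$ and the degree of $\varphi$. For a polynomial $\varphi$, this removes the factor $(\log n)^{d-2}$ from the bound given by a theorem of Hartz. Singularities on the torus are allowed. We also prove the corresponding result for semigroups, and deduce that a rational splitting scheme which is stable for scalars is stable for any commuting generators of contraction semigroups.
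\end{abstract}

\section{Introduction}

Hartz \cite{Hartz} proves that a polynomial $p$ of degree $n\ge1$ in $d\ge2$ variables satisfies
\begin{equation}\label{Eq:Hartz}
\|p(T)\|\le C_d(\log(n+1))^{d-2}\sup_{\DD^d}|p|
\end{equation}
for every $d$-tuple $T$ of commuting contractions on a Hilbert space. Here $\DD$ is the open unit disc. In one and two variables the factor in front of the supremum can be replaced by $1$, by the theorems of von Neumann \cite{vN} and And\^o \cite{Ando}. In three variables it cannot \cite{Var}, and according to the recent preprint \cite{Triples} no constant will do. We study whether this failure can accumulate under iteration. That is, if $\varphi$ is a fixed polynomial or rational function with $|\varphi|\le1$ on $\DD^d$, must the powers of $\varphi(T)$ be bounded? We show that they must, uniformly in $T$.

Some terminology is needed. A contraction is \textit{strict} if its norm is less than $1$. The \textit{Schur--Agler norm} of a holomorphic function $f$ on $\DD^d$ is
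\[ \|f\|_{\SA}=\sup_T\|f(T)\|, \]
where $T$ runs over all $d$-tuples of commuting strict contractions. We call $f$ \textit{rational of degree at most $N$} if $f=q/p$, where $p$ and $q$ are polynomials of total degree at most $N$ and $p$ has no zeros in the domain of $f$. Two examples indicate what earlier methods give.

\begin{example}
Let $d\ge3$ and let $\varphi$ be a polynomial with $\sup_{\DD^d}|\varphi|=1$. Since $\|\varphi\|_{\SA}$ may exceed $1$, submultiplicativity gives only an exponential bound for $\|\varphi^n\|_{\SA}$. Inequality \eqref{Eq:Hartz} improves this to $O((\log n)^{d-2})$. A uniform bound follows from \cite[Thm. 1.1]{Hartz} when $d=3$ and $\varphi$ is homogeneous.
\end{example}

\begin{example}
Let $\varphi$ be a rational inner function. Knese \cite{KneseTri} shows that $\|\varphi\|_{\SA}=1$ for certain such functions on $\DD^3$, and their powers then have norm $1$ as well. If the denominator of $\varphi$ has no zeros on the closed polydisc, then $\|\varphi\|_{\SA}$ is at least finite, because the Taylor series converges absolutely. In general the denominator may vanish along curves in the torus \cite{BPS}. Even the finiteness of $\|\varphi\|_{\SA}$ is then in question; this is \cite[Problem 4]{KneseSurvey}.
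\end{example}

Our main result is the following.
\begin{quotation}
\noindent\textbf{Theorem \ref{Pow:Main}.} For each $d$ and $N$ there is a constant $C(d,N)$ with the following property. If $\varphi$ is rational of degree at most $N$ and $|\varphi|\le1$ on $\DD^d$, then $\|\varphi^n\|_{\SA}\le C(d,N)$ for all $n\ge1$.
\end{quotation}
The proof takes place in a product of upper half-planes $\HH$. We call a $d$-tuple $A$ of commuting bounded operators \textit{admissible} if each $\im A_j$ is positive and invertible. Let $\mc G(d,N)$ be the set of rational functions $g$ of degree at most $N$ on $\HH^d$ with $\im g\ge0$. Most of the work goes into a resolvent estimate.
\begin{quotation}
\noindent\textbf{Theorem \ref{Res:Main}.} There is a constant $M(d,N)$ such that
\[ \int_\RR\|(g(A)-s+i)^{-1}x\|^2\,ds\le M(d,N)^2\|x\|^2 \]
for all $g\in\mc G(d,N)$, all admissible $A$ and all vectors $x$.
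\end{quotation}
This also settles the question in continuous time.
\begin{quotation}
\noindent\textbf{Theorem \ref{Pow:Semi}.} If $g\in\mc G(d,N)$ and $A$ is admissible, then $\sup_{\tau\ge0}\|e^{i\tau g(A)}\|$ is bounded by a constant depending only on $d$ and $N$.
\end{quotation}
In Corollary \ref{Pow:Scheme} we apply Theorem \ref{Pow:Main} to the stability of splitting schemes.

The case $n=1$ of Theorem \ref{Pow:Main}, which answers \cite[Problem 4]{KneseSurvey}, is obtained on the way as Corollary \ref{Cut:Rat}. It does not formally imply the theorem, since $\varphi^n$ has degree up to $nN$. Applied to $(\lambda-\varphi)^{-1}$ it gives the Kreiss resolvent condition, and in infinite dimensions that condition is weaker than power boundedness \cite{McS}. We have not estimated $C(d,N)$, and we do not know whether $\varphi(T)$ is similar to a contraction with a uniform similarity constant.

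Several of our tools come from earlier work. The passage from square integrals of resolvents to bounded semigroups is due to Gomilko \cite{Gom} and to Shi and Feng \cite{SF}; for the passage to discrete time compare \cite{GZ}. Lemma \ref{Pre:Sand}(2) is the usual factorization argument of $H^\infty$ functional calculus \cite{FM,McI}. Corollary \ref{Sq:Single} and Lemma \ref{Res:Slice} are half-plane forms of estimates in \cite[\S 2]{Hartz}, which build on work of Peller \cite{Peller}. The integral formula in Lemma \ref{Res:Slice} is that of Batty, Gomilko and Tomilov \cite{BGT}. Measuring a polynomial by the sizes of all its derivatives is an idea of H\"ormander \cite{Hor}.

\section{Preliminary Material}

This section fixes notation and collects some standard facts. We write $\one=(1,\dots,1)$, and $e_1,\dots,e_d$ for the standard basis. Products and quotients of vectors are taken coordinatewise, while $\xi\cdot z=\sum_j\xi_jz_j$. The constants implied by $\lesssim$ depend only on $d$, $N$ and, when these occur, the auxiliary quantities $\beta$, $a$, $K$, $|\mc F|$ and $C_\beta$. They never depend on operators or on the coefficients of polynomials.

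The Cayley transform $T_j=(A_j-i)(A_j+i)^{-1}$ is a bijection from admissible tuples onto tuples of commuting strict contractions. For $F$ holomorphic on $\HH^d$, we define $F(A)$ by the iterated Cauchy integral and set $\|F\|_{\SA}=\sup_A\|F(A)\|$. This dominates $\|F\|_\infty=\sup_{\HH^d}|F|$.

A \textit{family} $(F_s)$ consists of holomorphic functions on $\HH^d$, indexed by a $\sigma$-finite measure space, with $F_s(z)$ jointly measurable. We set
\[ \|(F_s)\|_A=\sup_{\|x\|\le1}\Big(\int\|F_s(A)x\|^2\,ds\Big)^{1/2},\qquad \|(F_s)\|_{\col}=\sup_A\|(F_s)\|_A . \]
A single function is a family indexed by one point. The norms $\|\cdot\|_{\SA}$ and $\|\cdot\|_{\col}$ are unchanged by real translations and positive dilations of the variables. They do not increase if we translate by a vector in $\overline{\HH}{}^d$, or fix a variable at a point of $\HH$.

\begin{lemma}\label{Pre:Sand}
Let $A$ be admissible.
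\begin{enumerate}
\item[\rm(1)] We have $\|(u_sF_s)\|_A\le\sup_s\|u_s\|_{\SA}\,\|(F_s)\|_A$ and
\[ \|(F_{s,t}G_t)_{s,t}\|_{\col}\le\|(G_t)\|_{\col}\,\sup_t\|(F_{s,t})_s\|_{\col}. \]
\item[\rm(2)] Suppose $F_s=\int G_t^2F_{s,t}\,dt$, where $\int|G_t^2F_{s,t}|\,dt$ is locally bounded on $\HH^d$ for each $s$. Then
\[ \|(F_s)\|_A\le\|(G_t)\|_{\col}^2\,\sup_t\|(F_{s,t})_s\|_A. \]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate. For (2), take transposes with respect to an orthonormal basis. The transpose $A^{\mathsf T}$ is admissible and $G_t(A^{\mathsf T})=G_t(A)^{\mathsf T}$. Hence $\int\|G_t(A)^*y\|^2dt\le\|(G_t)\|_{\col}^2\|y\|^2$ for all $y$. By the Cauchy--Schwarz inequality,
\[ \|F_s(A)x\|^2\le\|(G_t)\|_{\col}^2\int\|F_{s,t}(A)G_t(A)x\|^2\,dt. \]
Now integrate in $s$ and use Fubini's theorem.
\end{proof}

For admissible $A$ and $\xi\in[0,\infty)^d$, put $U(\xi)=e^{i\xi\cdot A}$ and $B_j=(2\im A_j)^{1/2}$. Then
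\begin{equation}\label{Eq:Diss}
\frac{\pd}{\pd\xi_j}\|U(\xi)v\|^2=-\|B_jU(\xi)v\|^2 .
\end{equation}
Thus $U(\xi)$ is a contraction, and it tends to $0$ as $|\xi|\to\infty$. If $\chi\in L^1\cap L^2$ is supported in $[0,\infty)^d$, set $\check\chi(z)=\int\chi(\xi)e^{i\xi\cdot z}d\xi$. For any bounded operator $B$, Plancherel's theorem gives
\begin{equation}\label{Eq:Planch}
\int_{\RR^d}\|B\check\chi(A-y)v\|^2\,dy=(2\pi)^d\int|\chi(\xi)|^2\|BU(\xi)v\|^2\,d\xi .
\end{equation}
Let $\kappa(z)=\prod_j(z_j+i)^{-1}$. Taking $\chi$ to be an exponential, in one or in $d$ variables, we obtain
\begin{equation}\label{Eq:Szego}
\big\|\big((z_j-u+i\eta)^{-1}\big)_{u\in\RR}\big\|_{\col}^2\le\frac\pi\eta\quad(\eta>0),\qquad
\big\|\big(\kappa(z-y)\big)_{y\in\RR^d}\big\|_{\col}^2\le\pi^d .
\end{equation}

Let $\mc B$ be the algebra of holomorphic functions on $\HH^d$ that are bounded together with each of their derivatives. Such a function extends smoothly to $\RR^d$, and its supremum norm equals that of its boundary function. A smooth function on $\RR^d$, bounded together with each of its derivatives, is such a boundary function exactly when its Fourier spectrum lies in $[0,\infty)^d$.

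A polynomial is \textit{stable} if it has no zeros in $\HH^d$.

\begin{proposition}[{\cite[Lem. 2.4]{Wagner}}]\label{Pre:Deriv}
Each partial derivative of a stable polynomial is either stable or identically zero.
\end{proposition}

\begin{lemma}\label{Pre:Stable}
Let $F$ be a stable polynomial of degree at most $N$.
\begin{enumerate}
\item[\rm(1)] There is a branch of $\log F$ on $\HH^d$ with $|\im\log F|\le(N+1)\pi$.
\item[\rm(2)] $|\pd^\beta F(z)|\lesssim(1+|z|)^N|F(i\one)|$ for all $z$ and $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On a segment in $\HH^d$, the polynomial $F$ is a constant times a product of at most $N$ linear factors. The argument of each factor varies by less than $\pi$.

(2) The zeros of $\zeta\mapsto F(i\one+\zeta e_j)$ have modulus at least $1$, so $|\pd_jF(i\one)|\le N|F(i\one)|$. By Proposition \ref{Pre:Deriv} we may iterate this. Now expand $F$ about $i\one$.
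\end{proof}

We always use a branch of the logarithm as in (1).

\begin{lemma}\label{Pre:Harnack}
Let $g$ be holomorphic on $\HH^d$ with $\im g\ge0$. If $\im z_j\ge\delta>0$ for all $j$, then $\im g(z)\ge\delta|\kappa(z)|^2\im g(i\one)$.
\end{lemma}
\begin{proof}
Let $w_j=(z_j-i)/(z_j+i)$ and $\rho=\max_j|w_j|$. Harnack's inequality on the linear disc in $\DD^d$ through $0$ and $w$ gives $\im g(z)\ge\frac{1-\rho}{1+\rho}\im g(i\one)$. Moreover,
\[ \frac{1-\rho}{1+\rho}\ge\frac{1-\rho^2}{4}=\min_j\frac{\im z_j}{|z_j+i|^2}\ge\delta|\kappa(z)|^2. \qedhere \]
\end{proof}

\section{A Square Function Estimate}

Here we estimate families of functions that are smooth at a given scale and are divisible by an exponential of the matching frequency. Theorem \ref{Sq:Main} allows infinitely many scales at once. The sum over scales is controlled by the loss of norm in \eqref{Eq:Diss}.

Fix a real function $\gamma_0\in C_c^\infty((1,2))$ with $\int\gamma_0^2=1$. Fix also a smooth real function $\Gamma_0$ that vanishes on $(-\infty,1/2]$ and equals $\xi^{-2}$ on $[1,\infty)$. Set $\gamma(\xi)=\prod_j\gamma_0(\xi_j)$ and $\Gamma(\xi)=\prod_j\Gamma_0(\xi_j)$.

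\begin{lemma}\label{Sq:Local}
Let $h\in\mc B$ and $m_h=\sum_{|\beta|\le2d}|\pd^\beta h|$. For every admissible $A$ and every bounded operator $B$,
\[ \int\gamma(\xi)^2\|BU(\xi)h(A)x\|^2\,d\xi\lesssim\int_{\RR^d}m_h(u)^2\|B\check\Gamma(A-u)x\|^2\,du . \]
\end{lemma}
\begin{proof}
For $y\in\RR^d$, let $F_y(z)=\check\gamma(z-y)h(z)$. On $\RR^d$ this is a Schwartz function with spectrum in $[1,\infty)^d$. On that set, $\Gamma$ is the reciprocal of the symbol of $D=\prod_j(-\pd_j^2)$. Therefore
\[ F_y(z)=(2\pi)^{-d}\int_{\RR^d}(DF_y)(u)\,\check\Gamma(z-u)\,du,\qquad z\in\HH^d. \]
Since $|DF_y(u)|\lesssim(1+|u-y|)^{-d-1}m_h(u)$, we get
\[ \|BF_y(A)x\|\lesssim\int(1+|u-y|)^{-d-1}m_h(u)\|B\check\Gamma(A-u)x\|\,du . \]
Take $L^2$ norms in $y$, using \eqref{Eq:Planch} on the left and Young's inequality on the right.
\end{proof}

\begin{corollary}\label{Sq:Single}
Let $\omega\in(0,\infty)^d$ and $h\in\mc B$. If $|\pd^\beta h|\le\omega^\beta$ for $|\beta|\le2d$, then $\|e^{2i\omega\cdot z}h\|_{\SA}\lesssim1$.
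\end{corollary}
\begin{proof}
After a dilation, $\omega=\one$. For $\xi$ in the support of $\gamma$ we have $\|U(2\cdot\one)v\|\le\|U(\xi)v\|$. Now use Lemma \ref{Sq:Local} with $B=I$, followed by \eqref{Eq:Planch}.
\end{proof}

\begin{theorem}\label{Sq:Main}
Let $J\subseteq\{1,\dots,d\}$. For $r>0$, set $\nu_j(r)=1/r$ if $j\in J$, and $\nu_j(r)=1$ otherwise. Let $\mc I\subseteq(0,\infty)$ be an interval with the measure $dr/r$, and let $(h_r)_{r\in\mc I}$ be a family in $\mc B$. Suppose the following hold on $\HH^d$ for $|\beta|\le2d$.
\begin{enumerate}
\item[\rm(1)] $|\pd^\beta h_r|\le\nu(r)^\beta$ for all $r\in\mc I$.
\item[\rm(2)] $\int_{\mc I}|\pd^\beta h_r|^2\,dr/r\le1$ if $\beta_j=0$ for all $j\in J$.
\end{enumerate}
Then $\|(e^{2i\nu(r)\cdot z}h_r)_{r\in\mc I}\|_{\col}\lesssim1$.
\end{theorem}
\begin{proof}
By continuity and Fatou's lemma, (1) and (2) also hold on $\RR^d$. Fix $A$, and for $\ell>0$ put
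\[ E_\ell(v)=\int\gamma(\xi)^2\|U(\nu(\ell)\xi)v\|^2\,d\xi . \]
Since $\|U(2\nu(r))v\|^2\le E_r(v)$, it is enough to prove that
\begin{equation}\label{Eq:Goal}
\int_{\mc I}E_r(h_r(A)x)\,\frac{dr}r\lesssim\|x\|^2 .
\end{equation}

Let $h_{r,\ell}(z)=h_r(z/\nu(\ell))$. If $r\ge\ell$ and $\beta_j\ne0$ for some $j\in J$, then (1) gives $|\pd^\beta h_{r,\ell}|\le\ell/r$. The other derivatives are covered by (2). Hence
\[ \int_{\mc I\cap[\ell,\infty)}m_{h_{r,\ell}}(u)^2\,\frac{dr}r\lesssim1,\qquad u\in\RR^d. \]
Apply Lemma \ref{Sq:Local} to $h_{r,\ell}$ and the tuple $\nu(\ell)A$, integrate in $r$, and use \eqref{Eq:Planch}. For every $B$, this gives
\begin{equation}\label{Eq:Level}
\int_{\mc I\cap[\ell,\infty)}\int\gamma(\xi)^2\|BU(\nu(\ell)\xi)h_r(A)x\|^2\,d\xi\,\frac{dr}r
\lesssim\int\Gamma(\xi)^2\|BU(\nu(\ell)\xi)x\|^2\,d\xi .
\end{equation}
If $J$ is empty, take $B=I$ and let $\ell\to0$ to obtain \eqref{Eq:Goal}.

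Suppose $J$ is not empty. For $\xi\in(0,\infty)^d$ we have $U(\nu(\ell)\xi)\to0$ as $\ell\to0$, so \eqref{Eq:Diss} gives
\begin{equation}\label{Eq:Ray}
\|U(\nu(r)\xi)v\|^2=\sum_{j\in J}\xi_j\int_0^r\|B_jU(\nu(\ell)\xi)v\|^2\,\frac{d\ell}{\ell^2}.
\end{equation}
Insert this, with $v=h_r(A)x$, in the left side of \eqref{Eq:Goal}. Interchange the integrals in $r$ and $\ell$, note that $\xi_j\le2$ on the support of $\gamma$, and apply \eqref{Eq:Level} with $B=B_j$. The result is
\[ \int_{\mc I}E_r(h_r(A)x)\,\frac{dr}r\lesssim\int\Gamma(\xi)^2\sum_{j\in J}\int_0^\infty\|B_jU(\nu(\ell)\xi)x\|^2\,\frac{d\ell}{\ell^2}\,d\xi . \]
On the support of $\Gamma$ each $\xi_j$ is at least $1/2$. By \eqref{Eq:Ray}, the sum over $j$ is then at most $2\|x\|^2$.
\end{proof}

The next lemma supplies the exponential factors that these estimates require.

\begin{lemma}\label{Sq:Div}
Let $\omega\in(0,\infty)^d$ and $b\in\mc B$. Suppose that for all $\beta$, all $j$ and all $y\in\RR^d$,
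\[ |\pd^\beta b(y)|\le C_\beta\,\omega^\beta,\qquad \int_\RR|\pd^\beta b(y+ue_j)|\,du\le C_\beta\,\omega^\beta/\omega_j . \]
Then for every integer $K\ge1$ there are $c_n\in\mc B$ such that
\[ b^K=\sum_{n=0}^\infty e^{i2^{-n}\omega\cdot z}c_n,\qquad |\pd^\beta c_n|\lesssim2^{-nK}\omega^\beta . \]
\end{lemma}
\begin{proof}
We may assume $\omega=\one$. Fix $\vartheta\in C_c^\infty(\RR)$ equal to $1$ on $[-1,1]$. Let $S_{j,n}$ be convolution in the $j$-th variable with Fourier multiplier $\vartheta(2^n\xi_j)$. Its kernel has $L^1$ norm $O(1)$ and supremum norm $O(2^{-n})$. Set $b_{-1}=b$ and, for $n\ge0$,
\[ b_n=b-\prod_j(I-S_{j,n})b=\sum_j\Big(\prod_{k<j}(I-S_{k,n})\Big)S_{j,n}b . \]
The hypotheses give $|\pd^\beta b_n|\lesssim2^{-n}$.

The spectrum of $b-b_n$ lies in $[2^{-n},\infty)^d$. Therefore $b_{n-1}-b_n$ is divisible in $\mc B$ by $e^{i2^{-n}\one\cdot z}$, and so is $b_{n-1}^K-b_n^K$. Let $c_n$ be the latter quotient. Leibniz's rule gives the stated bounds on $\RR^d$, and hence on $\HH^d$. The series telescopes to $b^K$.
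\end{proof}

The construction is explicit, so the $c_n$ depend measurably on any parameter on which $b$ and $\omega$ do.

\section{Cutoff Functions for Stable Polynomials}

The aim of this section is a holomorphic partition of unity that fixes the sizes of finitely many stable polynomials and can be used in Lemma \ref{Pre:Sand}(2).

Let $\mc F$ be a finite set of stable polynomials of degree at most $N$ which contains every non-zero partial derivative of each of its members. By Proposition \ref{Pre:Deriv}, any finite set of stable polynomials generates such a set. A variable that occurs in no member of $\mc F$ can be deleted, so we assume that every variable occurs. For $t\in\RR^{\mc F}$ and $a>0$, define
\[ \Psi_t^a=\exp\Big(-a\sum_{F\in\mc F}(\log F-t_F)^2\Big),\qquad W=\Big(\sum_{F\in\mc F}(\log|F|-t_F)^2\Big)^{1/2}, \]
and write $\Psi_t=\Psi^1_t$. Lemma \ref{Pre:Stable}(1) and the Gaussian integral give
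\begin{equation}\label{Eq:Unity}
|\Psi_t^a|\lesssim e^{-aW^2},\qquad \int_{\RR^{\mc F}}\Psi_t^a\,dt=(\pi/a)^{|\mc F|/2}.
\end{equation}
The frequencies attached to $t$ are
\[ \omega_j=\omega_j(t)=\max\{\exp(t_{\pd_jF}-t_F):F\in\mc F,\ \pd_jF\ne0\}. \]
If $\pd^\beta F\ne0$, then taking one derivative at a time shows that $\exp(t_{\pd^\beta F}-t_F)\le\omega^\beta$. Consequently
\begin{equation}\label{Eq:LogDer}
|\pd^\beta F|\le\omega^\beta e^{2W}|F|,\qquad F\in\mc F.
\end{equation}

We call a holomorphic function $u$ \textit{tempered} if $|\pd^\beta u|\le C_\beta\omega^\beta e^{C_\beta W}$ on $\HH^d$ for all $\beta$. Whenever we assert that a function is tempered, the constants $C_\beta$ obey our convention for $\lesssim$; in particular they do not depend on $t$. Sums and products of tempered functions are tempered, and so is $\omega_j^{-1}\pd_ju$ if $u$ is. By \eqref{Eq:LogDer}, each $\log F-t_F$ is tempered. If $v$ is tempered, the chain rule gives
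\begin{equation}\label{Eq:Exp}
|\pd^\beta e^v|\le C'_\beta\,\omega^\beta e^{C'_\beta W}|e^v| .
\end{equation}

\begin{lemma}\label{Cut:Basic}
Let $u$ be tempered, $a>0$ and $K\ge1$ an integer.
\begin{enumerate}
\item[\rm(1)] $|\pd^\beta(u\Psi_t^a)|\lesssim\omega^\beta e^{-aW^2/2}$.
\item[\rm(2)] $\Psi_t^a=\sum_{n\ge0}e^{i2^{-n}\omega\cdot z}c_n$, where $c_n\in\mc B$ and $|\pd^\beta c_n|\lesssim2^{-nK}\omega^\beta$.
\item[\rm(3)] $\|u\Psi_t^a\|_{\SA}\lesssim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{Eq:Unity} and \eqref{Eq:Exp}.

(2) Fix $j$ and let $F$ attain the maximum defining $\omega_j$. Then $|\pd_jF/F|\ge\omega_je^{-2W}$. Fix the variables other than $z_j$ in $\HH$, and let $\Delta$ be the distance from $z_j$ to the zeros of the resulting polynomial in one variable. There are between $1$ and $N$ such zeros, and $|\pd_jF/F|\le N/\Delta$. Thus $e^{2W}\ge\omega_j\Delta/N$, and by (1),
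\[ |\pd^\beta\Psi_t^{a/K}|\lesssim\omega^\beta\min\{1,(\omega_j\Delta)^{-2}\}. \]
The integral of the right side with respect to $\re z_j$ is $\lesssim\omega^\beta/\omega_j$. Fatou's lemma carries this bound over to lines in $\RR^d$. Now apply Lemma \ref{Sq:Div} to $b=\Psi_t^{a/K}$.

(3) Write $u\Psi_t^a=(u\Psi_t^{a/2})\Psi_t^{a/2}$ and expand the last factor by (2), with $K=2d+1$. By (1) and Corollary \ref{Sq:Single}, used with the frequencies $2^{-n-1}\omega$, the $n$-th term has norm $\lesssim2^{-nK}2^{2dn}=2^{-n}$.
\end{proof}

\begin{theorem}\label{Cut:Main}
For every $a>0$, we have $\|(\Psi_t^a)_{t\in\RR^{\mc F}}\|_{\col}\lesssim1$.
\end{theorem}
\begin{proof}
We use induction on $|\mc F|$. If $\mc F$ is empty or consists of constants, the claim follows from \eqref{Eq:Unity}. Otherwise, choose $R\in\mc F$ of maximal degree. It is not a derivative of a member of $\mc F$, so $\mc F'=\mc F\setminus\{R\}$ also contains the non-zero derivatives of its members. Write $t=(t',\log r)$ with $t'\in\RR^{\mc F'}$. Then
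\[ \Psi_t^a=\phi_r\Psi_{t'}^{a/2},\qquad \phi_r=u_r\Psi_t^{a/2},\qquad u_r=e^{-a(\log R-\log r)^2/2}. \]
By the inductive hypothesis and Lemma \ref{Pre:Sand}(1), it suffices to show that $\|(\phi_r)_r\|_{\col}\lesssim1$ for each fixed $t'$, with the measure $dr/r$.

We have $\omega_j(t)=\max\{\rho_j,\sigma_j/r\}$, where $\rho_j,\sigma_j\ge0$ depend only on $t'$ and are not both zero. Hence $(0,\infty)$ is the union of at most $d+1$ intervals on each of which the set $J=\{j:\sigma_j/r>\rho_j\}$ is constant. Fix one such interval $\mc I$. After a dilation of the variables, $\omega(t)=\nu(r)$ for $r\in\mc I$, in the notation of Theorem \ref{Sq:Main}.

The function $u_r$ is tempered, by \eqref{Eq:Exp}. Write $\phi_r=(u_r\Psi_t^{a/4})\Psi_t^{a/4}$ and expand the last factor by Lemma \ref{Cut:Basic}(2), with $K=2d+1$. This gives $\phi_r=\sum_ne^{i2^{-n}\nu(r)\cdot z}h_{r,n}$, where, by Lemma \ref{Cut:Basic}(1),
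\[ |\pd^\beta h_{r,n}(z)|\lesssim2^{-nK}\nu(r)^\beta\exp\big(-a(\log|R(z)|-\log r)^2/8\big). \]
The last factor is at most $1$, and its square has bounded integral with respect to $dr/r$. In the variable $2^{-n-1}z$, the functions $2^nh_{r,n}$ therefore satisfy both hypotheses of Theorem \ref{Sq:Main}, up to a constant. So the $n$-th term has column norm $\lesssim2^{-n}$ on $\mc I$, and we sum over $n$.
\end{proof}

\begin{corollary}\label{Cut:Rat}
If $f$ is rational of degree at most $N$ on $\HH^d$, then $\|f\|_{\SA}\lesssim\|f\|_\infty$.
\end{corollary}
\begin{proof}
We may assume that $f=Q/P$ with $P$ stable and $\|f\|_\infty=1/2$. Then $P+Q$ is stable. Let $\mc F$ be generated by $P$, $P+Q$ and $z_1,\dots,z_d$. For each $t$, the bounded function $u=1+f=(P+Q)/P$ is a constant multiple of the exponential of a tempered function. It is therefore tempered, by \eqref{Eq:Exp}. By \eqref{Eq:Unity},
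\[ u=(3/\pi)^{|\mc F|/2}\int\Psi_t^2\,(u\Psi_t)\,dt . \]
Lemma \ref{Pre:Sand}(2), Theorem \ref{Cut:Main} and Lemma \ref{Cut:Basic}(3) now give $\|u\|_{\SA}\lesssim1$.
\end{proof}

\section{The Resolvent Estimate}

For $g\in\mc G(d,N)$ and $s\in\RR$, we write
\[ k_s=k_s^g=\frac1{g-s+i}. \]
This function is rational of degree at most $N$ and $|k_s|\le1$. Hence $\|k_s\|_{\SA}\lesssim1$, by Corollary \ref{Cut:Rat}. This section is devoted to a bound for the whole family.

\begin{theorem}\label{Res:Main}
There is a constant $M(d,N)$ such that $\|(k_s^g)_{s\in\RR}\|_{\col}\le M(d,N)$ for all $g\in\mc G(d,N)$.
\end{theorem}

The proof has three parts. We first localize to a region in which the derivatives of $g$ are controlled by one number $\sigma$. We then compare the localized family with a translate of it by a large multiple of $i\one/(1+\sigma)$, and estimate the difference by induction on $d$. Finally, we show that the translate contributes only a small fraction of the quantity being estimated. The inductive step rests on the following lemma.

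\begin{lemma}\label{Res:Slice}
Fix $j$ and $\delta>0$, and let $(F_s)$ be a family such that each $F_s$ and each $\pd_jF_s$ is bounded. Suppose that for every $\zeta\in\HH$,
\[ \|(F_s|_{z_j=\zeta})\|_{\col}\le1,\qquad\|(\delta\,\pd_jF_s|_{z_j=\zeta})\|_{\col}\le1 . \]
Then $G_s(z)=F_s(z)-F_s(z+i\delta e_j)$ satisfies $\|(G_s)\|_{\col}\le8$.
\end{lemma}
\begin{proof}
We may assume $\delta=1$. By Cauchy's formula and Minkowski's inequality, $\|(\pd_j^2F_s|_{z_j=\zeta})\|_{\col}\le2(\im\zeta)^{-2}$. Hence
\[ b(\eta):=\sup_{u\in\RR}\|(\pd_jG_s|_{z_j=u+i\eta})\|_{\col}\le2\min\{1,\eta^{-2}\}. \]
For fixed $s$ and $z$, both $G_s(z+i\eta e_j)$ and $\eta\,\pd_jG_s(z+i\eta e_j)$ tend to $0$ as $\eta\to\infty$. Integration by parts, followed by Cauchy's formula on a horizontal line, gives
\[ G_s(z)=-4\int_0^\infty\eta\,\pd_j^2G_s(z+2i\eta e_j)\,d\eta
=\frac{2i}\pi\int_0^\infty\eta\int_\RR\frac{\pd_jG_s|_{z_j=u+i\eta}}{(z_j-u+i\eta)^2}\,du\,d\eta . \]
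By Lemma \ref{Pre:Sand}(2) and \eqref{Eq:Szego}, the inner integral has column norm at most $\pi b(\eta)/\eta$. Thus $\|(G_s)\|_{\col}\le2\int_0^\infty b(\eta)\,d\eta\le8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Res:Main}]
At every point, $\int|k_s|^2ds\le\pi$. This proves the theorem for $d=0$. Let $d\ge1$ and assume the theorem for $d-1$ variables.

Fix an admissible tuple $A$ and set
\[ M=\sup_{g\in\mc G(d,N)}\|(k_s^g)\|_A . \]
The Cauchy integral for $k_s(A)$ and the pointwise bound above show that $M$ is finite. We must bound it independently of $A$. We have $k_s=i\int_1^\infty(g-s+i\lambda)^{-2}d\lambda$. Also $g/\lambda\in\mc G(d,N)$, and a change of variable in $s$ gives
\[ \big\|\big((g-s+i\lambda)^{-2}\big)_s\big\|_A=\lambda^{-3/2}\big\|\big((k_s^{g/\lambda})^2\big)_s\big\|_A. \]
It follows that
\begin{equation}\label{Eq:Squares}
M\le2\sup_{g\in\mc G(d,N)}\big\|\big((k_s^g)^2\big)\big\|_A .
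\end{equation}
Fix $g=Q/P\in\mc G(d,N)$, with $P$ stable. Set $K=2d+N+2$ and $m=2N+3$. Let $L\ge1$ be a number to be chosen at the end. No implied constant below depends on $L$.

\medskip\noindent\textit{Localization.}
Let $\mc F$ be generated by $P$ and $z_1,\dots,z_d$. Use \eqref{Eq:Unity} with $a=4$, Lemma \ref{Pre:Sand}(2) and Theorem \ref{Cut:Main} to get
\[ \|(k_s^2)\|_A\lesssim\sup_t\|(k_s^2\Psi_t^2)_s\|_A . \]
Expand one factor $\Psi_t$ by Lemma \ref{Cut:Basic}(2), and put $\omega^{(n)}=2^{-n-1}\omega(t)$. Corollary \ref{Sq:Single} shows that $\|e^{i\omega^{(n)}\cdot z}c_n\|_{\SA}\lesssim2^{-n(K-2d)}$. Therefore
\begin{equation}\label{Eq:Loc}
\|(k_s^2)\|_A\lesssim\sup_t\sum_{n\ge0}2^{-n(N+2)}\big\|\big(k_s^2\Psi_te^{i\omega^{(n)}\cdot z}\big)_s\big\|_A .
\end{equation}
By the residue theorem, there is a constant $c\ne0$, depending only on $d$ and $m$, such that
\[ \int_{\RR^d}e^{i\one\cdot y}\kappa(w-y)^{m+2}\,dy=c\,e^{i\one\cdot w},\qquad w\in\HH^d. \]
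Taking $w=\omega^{(n)}z$ and using Lemma \ref{Pre:Sand}(2) and \eqref{Eq:Szego}, we find that
\begin{equation}\label{Eq:Box}
\big\|\big(k_s^2\Psi_te^{i\omega^{(n)}\cdot z}\big)_s\big\|_A\lesssim\sup_{y\in\RR^d}\big\|\big(k_s^2\Psi_t\,\kappa(\omega^{(n)}z-y)^m\big)_s\big\|_A .
\end{equation}

Fix $t$, $n$ and $y$, and take $\omega^{(n)}z-y$ as the new variable. This substitution maps $\mc G(d,N)$ onto itself, so it replaces $A$ by an admissible tuple with the same value of $M$. We keep the old names for the variable, the tuple and the functions, and write $\Psi$ for $\Psi_t$. In the new variable, \eqref{Eq:LogDer}, the definition of a tempered function and Lemma \ref{Cut:Basic} all hold with
\[ \omega=\Lambda\one,\qquad\Lambda=2^{n+1}. \]
The family to be estimated is $F_s=k_s^2\Psi\kappa^m$. We set
\[ \sigma=\im g(i\one),\qquad\delta=\frac L{1+\sigma}. \]

\medskip\noindent\textit{The difference.}
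We claim that
\begin{equation}\label{Eq:Three}
\|\Psi\kappa^m\|_{\SA}\lesssim1,\qquad\|\pd_j(\Psi\kappa^m)\|_{\SA}\lesssim\Lambda,\qquad\|\Psi\kappa^m\pd_jg\|_{\SA}\lesssim\sigma\Lambda^{N+1}.
\end{equation}
Since $|\pd^\beta\kappa^m|\lesssim(1+|z|)^{-m}$ and $\Lambda\ge1$, the function $\kappa^m$ is tempered. So is $\Lambda^{-1}\pd_j\Psi/\Psi$. The first two bounds thus follow from Lemma \ref{Cut:Basic}(3).

If $\sigma=0$, then $g$ is constant and the third bound is trivial. Otherwise the polynomial $R=Q-\overline{g(i\one)}P$ is stable, because $R/P$ has positive imaginary part. Moreover $|R(i\one)|=2\sigma|P(i\one)|$. Expanding $P$ about a point $z\in\HH^d$ and using \eqref{Eq:LogDer}, we see that
\[ |P(i\one)|\lesssim(1+|z|)^N\Lambda^Ne^{2W(z)}|P(z)|. \]
Together with Lemma \ref{Pre:Stable}(2), this gives
\[ |\pd^\beta R|\lesssim\sigma\Lambda^N(1+|z|)^{2N}e^{2W}|P| . \]
By \eqref{Eq:LogDer} again, $|\pd^\beta(1/P)|\lesssim\Lambda^{|\beta|}e^{2|\beta|W}/|P|$. Since $g$ and $R/P$ differ by a constant, for $\beta\ne0$ we obtain
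\[ |\pd^\beta g|\lesssim\sigma\Lambda^{N+|\beta|}(1+|z|)^{2N}e^{2(|\beta|+1)W}. \]
As $m\ge2N$, the function $\sigma^{-1}\Lambda^{-N-1}\kappa^m\pd_jg$ is tempered. Lemma \ref{Cut:Basic}(3) now completes the proof of \eqref{Eq:Three}.

Next write
\[ F_s=k_s\cdot k_s\Psi\kappa^m,\qquad
\delta\,\pd_jF_s=k_s\cdot\delta\big(k_s\,\pd_j(\Psi\kappa^m)-2k_s^2\,\Psi\kappa^m\pd_jg\big). \]
We have $\delta\le L$, $\delta\sigma\le L$ and $\|k_s\|_{\SA}\lesssim1$. So in both formulas the factor after the dot has Schur--Agler norm $\lesssim L\Lambda^{N+1}$. For $\zeta\in\HH$ we have $g|_{z_j=\zeta}\in\mc G(d-1,N)$, and the inductive hypothesis gives $\|(k_s|_{z_j=\zeta})\|_{\col}\le M(d-1,N)$. By Lemma \ref{Pre:Sand}(1), we may therefore apply Lemma \ref{Res:Slice} to $(F_s)$ divided by a constant multiple of $L\Lambda^{N+1}$. Translating one variable at a time, we conclude that
\begin{equation}\label{Eq:Diff}
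\big\|\big(F_s(z)-F_s(z+i\delta\one)\big)\big\|_{\col}\lesssim L\Lambda^{N+1}.
\end{equation}

\medskip\noindent\textit{The translate.}
Let a tilde denote translation by $i\delta\one$. At points where every $\im z_j\ge\delta$, we have $|\kappa|\le(1+\delta)^{-1}$. At such points Lemma \ref{Pre:Harnack} gives
\[ |k_s\kappa^m|\le\frac{|\kappa|^3}{1+\sigma\delta|\kappa|^2}\le\frac{|\kappa|}{1+\sigma\delta}\le\frac1{(1+\delta)(1+\sigma\delta)}\le\frac1L . \]
The function $\tilde k_s\tilde\kappa^m$ is rational of degree at most $N+md$, so Corollary \ref{Cut:Rat} gives $\|\tilde k_s\tilde\kappa^m\|_{\SA}\lesssim1/L$. Also $\|\tilde\Psi\|_{\SA}\lesssim1$ by Lemma \ref{Cut:Basic}(3). Finally $\tilde g\in\mc G(d,N)$, so $\|(\tilde k_s)\|_A\le M$. Hence
\begin{equation}\label{Eq:Small}
\|(\tilde F_s)\|_A\lesssim M/L .
\end{equation}

Adding \eqref{Eq:Diff} and \eqref{Eq:Small} gives $\|(F_s)\|_A\lesssim2^{n(N+1)}L+M/L$, uniformly in $g$, $t$ and $y$. We substitute this into \eqref{Eq:Box}, \eqref{Eq:Loc} and \eqref{Eq:Squares}. The series in $n$ converges, and so
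\[ M\le C_0(L+M/L), \]
where $C_0\ge1$ depends only on $d$ and $N$. Take $L=2C_0$. Since $M$ is finite, $M\le4C_0^2$.
\end{proof}

\section{Power Boundedness}

It remains to pass from resolvents to exponentials and powers.

\begin{theorem}\label{Pow:Semi}
If $g\in\mc G(d,N)$ and $A$ is admissible, then $\|e^{i\tau g(A)}\|\le M(d,N)^2$ for all $\tau\ge0$.
\end{theorem}
\begin{proof}
Since $\tau g\in\mc G(d,N)$, we may take $\tau=1$. By the residue theorem,
\[ e^{ig}=-\frac e{2\pi}\int_\RR e^{is}k_s^2\,ds . \]
Apply Lemma \ref{Pre:Sand}(2) and Theorem \ref{Res:Main}.
\end{proof}

\begin{theorem}\label{Pow:Main}
For each $d$ and $N$ there is a constant $C(d,N)$ with the following property. If $\varphi$ is rational of degree at most $N$ and $|\varphi|\le1$ on $\DD^d$, then $\|\varphi^n\|_{\SA}\le C(d,N)$ for all $n\ge1$.
\end{theorem}
\begin{proof}
We may assume that $\varphi$ is not constant, so that $|\varphi|<1$. By means of the Cayley transform, we regard $\varphi$ as a rational function of degree at most $dN$ on $\HH^d$. Set $r=n/(n+1)$ and $b_\theta=(1-re^{-i\theta}\varphi)^{-1}$. Then
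\[ (n+1)r^n\varphi^n=\frac1{2\pi}\int_{-\pi}^{\pi}e^{in\theta}b_\theta^2\,d\theta , \]
and $r^n\ge1/e$. By Lemma \ref{Pre:Sand}(2), it suffices to show that $\|(b_\theta)\|_{\col}^2\lesssim n$. We need only treat $|\theta|\le\pi/2$, since the other half of the circle is obtained by replacing $\varphi$ with $-\varphi$.

Put
\[ g=in\,\frac{1-\varphi}{1+\varphi}\in\mc G(d,dN),\qquad s=s(\theta)=n\tan(\theta/2). \]
A direct computation gives
\[ (1+\varphi)(g-s)=\frac{2in(e^{i\theta}-\varphi)}{1+e^{i\theta}}. \]
We also have $b_\theta=(1+re^{-i\theta})^{-1}+n\,u_\theta k_{s(\theta)}$, where
\[ u_\theta=\frac{re^{-i\theta}}{1+re^{-i\theta}}\cdot\frac{(1+\varphi)(g-s+i)}{n(1-re^{-i\theta}\varphi)} . \]
For $|\theta|\le\pi/2$, both $|1+e^{i\theta}|$ and $|1+re^{-i\theta}|$ are at least $1$. Furthermore,
\[ |1-re^{-i\theta}\varphi|\ge\max\{1-r,\ r|e^{i\theta}-\varphi|\}. \]
Hence $u_\theta$ is bounded by an absolute constant. It is a linear fractional function of $\varphi$, so it is rational of degree at most $dN$, and Corollary \ref{Cut:Rat} gives $\|u_\theta\|_{\SA}\lesssim1$. Since $ds/d\theta\ge n/2$, Lemma \ref{Pre:Sand}(1) and Theorem \ref{Res:Main} yield
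\[ \|(b_\theta)_{|\theta|\le\pi/2}\|_{\col}^2\lesssim1+n^2\cdot\frac2n\,M(d,dN)^2\lesssim n. \qedhere \]
\end{proof}

The same bound holds for a tuple $T$ of commuting contractions that are not strict, provided that $\varphi=q/p$ with $p(T)$ invertible. Indeed, $\varphi(\rho T)$ then tends to $q(T)p(T)^{-1}$ in norm as $\rho\uparrow1$.

We end with the application to splitting schemes. Let $L_1,\dots,L_d$ generate commuting strongly continuous contraction semigroups on a Hilbert space. Let $R(w)$ be a polynomial in finitely many functions $(\alpha-w_j)^{-1}$ with $\re\alpha>0$. For a step size $\tau>0$, define $R(\tau L)$ by replacing each $(\alpha-w_j)^{-1}$ with $(\alpha-\tau L_j)^{-1}$.

\begin{corollary}\label{Pow:Scheme}
Suppose $|R(w)|\le1$ whenever $\re w_j\le0$ for all $j$. Then $\|R(\tau L)^n\|\le C$ for all $\tau>0$ and $n\ge1$, where $C$ depends only on $d$ and the degree of $R$.
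\end{corollary}
\begin{proof}
The operators $T_j=(I+\tau L_j)(I-\tau L_j)^{-1}$ are commuting contractions, and
\[ (\alpha-\tau L_j)^{-1}=(I+T_j)\big((\alpha+1)I+(\alpha-1)T_j\big)^{-1}. \]
Let $\varphi$ be obtained from $R$ by the substitution $w_j=(z_j-1)/(z_j+1)$. Since $|\alpha-1|<|\alpha+1|$, the denominator of $\varphi$ has no zeros on the closed polydisc. We have $|\varphi|\le1$ on $\DD^d$ and $R(\tau L)=\varphi(T)$. The corollary follows from Theorem \ref{Pow:Main} and the remark after it.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Ando} And\^o, T., \textit{On a pair of commutative contractions}. Acta Sci. Math. (Szeged) 24 (1963), 88--90.
\bibitem{BGT} Batty, C.; Gomilko, A.; Tomilov, Y., \textit{A Besov algebra calculus for generators of operator semigroups and related norm-estimates}. Math. Ann. 379 (2021), 23--93.
\bibitem{BPS} Bickel, K.; Pascoe, J. E.; Sola, A., \textit{Singularities of rational inner functions in higher dimensions}. Amer. J. Math. 144 (2022); arXiv:1906.10913.
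\bibitem{FM} Franks, E.; McIntosh, A., \textit{Discrete quadratic estimates and holomorphic functional calculi in Banach spaces}. Bull. Austral. Math. Soc. 58 (1998), 271--290.
\bibitem{Gom} Gomilko, A. M., \textit{Conditions on the generator of a uniformly bounded $C_0$-semigroup}. Funct. Anal. Appl. 33 (1999), 294--296.
\bibitem{GZ} Guo, B.-Z.; Zwart, H., \textit{On the relation between stability of continuous- and discrete-time evolution equations via the Cayley transform}. Integral Equations Operator Theory 54 (2006), 349--383.
\bibitem{Hartz} Hartz, M., \textit{On von Neumann's inequality on the polydisc}. Math. Ann. 391 (2025), 5235--5264.
\bibitem{Hor} H\"ormander, L., \textit{The Analysis of Linear Partial Differential Operators II}. Springer-Verlag, Berlin, 1983.
\bibitem{KneseTri} Knese, G., \textit{Schur-Agler class rational inner functions on the tridisk}. Proc. Amer. Math. Soc. 139 (2011), 4063--4072.
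\bibitem{KneseSurvey} Knese, G., \textit{Rational inner functions on the polydisk -- a survey}. arXiv:2409.14604.
\bibitem{McS} McCarthy, C. A.; Schwartz, J., \textit{On the norm of a finite Boolean algebra of projections, and applications to theorems of Kreiss and Morton}. Comm. Pure Appl. Math. 18 (1965), 191--201.
\bibitem{McI} McIntosh, A., \textit{Operators which have an $H_\infty$ functional calculus}. Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.
\bibitem{vN} von Neumann, J., \textit{Eine Spektraltheorie f\"ur allgemeine Operatoren eines unit\"aren Raumes}. Math. Nachr. 4 (1951), 258--281.
\bibitem{Peller} Peller, V. V., \textit{Estimates of functions of power bounded operators on Hilbert spaces}. J. Operator Theory 7 (1982), 341--372.
\bibitem{SF} Shi, D.-H.; Feng, D.-X., \textit{Characteristic conditions of the generation of $C_0$ semigroups in a Hilbert space}. J. Math. Anal. Appl. 247 (2000), 356--376.
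\bibitem{Var} Varopoulos, N. Th., \textit{On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory}. J. Funct. Anal. 16 (1974), 83--100.
\bibitem{Triples} \textit{Von Neumann inequality cannot hold up to a universal constant for commuting triples}. Preprint (2026), arXiv:2612.33651.
\bibitem{Wagner} Wagner, D. G., \textit{Multivariate stable polynomials: theory and applications}. Bull. Amer. Math. Soc. 48 (2011), 53--84.
\end{thebibliography}
}
\end{document}
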